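\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Hlp}{{}^{\mathrm{p}}\mathrm{H}}
\newcommand{\pD}{{}^{\mathrm{p}}\mathcal{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}

\title{The existence of Artin perverse sheaves}
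\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all excellent schemes $S$ for which the perverse t-structure induces a t-structure on the category $\mc{D}^A(S,\Z_\ell)$ of Artin $\ell$-adic complexes. This happens if and only if the residue field of every point of codimension at least $3$ is \emph{$\ell$-inertial}: in its absolute Galois group, the inertia group of some valuation of residue characteristic different from $\ell$ has index not divisible by $\ell^\infty$. Ruimy had proved existence in dimension at most $2$, and in dimension $3$ when the closed points have finite absolute Galois groups.

The criterion forces $\dim(S)\leqslant 4$, and this bound is attained. For $S$ of finite type over a field $k$, it holds exactly when $\dim(S)\leqslant 2$, or $\dim(S)=3$ and $k$ is $\ell$-inertial. Its necessity rests on a converse to Grothendieck's local monodromy theorem.
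\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to decide over which schemes there is an abelian category of Artin perverse sheaves. Let $\ell$ be a prime number and let $S$ be an excellent $\Z[1/\ell]$-scheme of finite dimension, endowed with a dimension function. Following Ruimy \cite{Rui24}, a constructible $\ell$-adic complex is called \emph{Artin} if it belongs to the smallest thick subcategory $\mc{D}^A(S,\Z_\ell)$ of $\mc{D}^b_c(S,\Z_\ell)$ which contains $f_*\Z_{\ell,X}$ for every finite morphism $f\colon X\to S$. These complexes are the $\ell$-adic counterpart of Artin motives, and they serve as a test for what can be expected of the conjectural motivic t-structures.

Artin complexes are always stable under the ordinary truncation functors. When they are also stable under the perverse ones, the perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$, whose heart is the category $\mathrm{Perv}^A(S,\Z_\ell)$ of \emph{Artin perverse sheaves}. The main result of \cite{Rui24} is the following.

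\begin{theorem*}[Ruimy, {\cite[\S\S 3.3--3.5]{Rui24}}]
The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$ if $\dim(S)\leqslant 2$, and also if $\dim(S)=3$ and every closed point has a separably closed or real closed residue field. It does not do so for $S=\mb{A}^n_k$ with $k$ finite and $n\geqslant 3$.
\end{theorem*}

A motivic version in dimension at most $2$ is obtained in \cite{Rui25}. Ruimy remarks that the hypotheses above seem close to optimal. Two questions remain: which residue fields can be allowed in dimension $3$, and is there any example of dimension greater than $3$? We answer both by giving a necessary and sufficient condition.

Say that a field $k$ is \emph{$\ell$-inertial} if its separable closure has a valuation $v$, of any rank and of residue characteristic different from $\ell$, such that the index of the inertia group $I_v$ in the absolute Galois group $G_k$ is not divisible by $\ell^\infty$. Separably closed and real closed fields are $\ell$-inertial, by means of the trivial valuation. So are $\mb{C}(\!(t)\!)$, $\mb{R}(\!(t_1)\!)\cdots(\!(t_n)\!)$ and, for $p\neq\ell$, the maximal unramified extension of $\Q_p$ and the $\Z_\ell$-extension of $\mb{F}_p$.

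\begin{theorem*}[Theorem \ref{main}]
The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$ if and only if the field $k(x)$ is $\ell$-inertial for every point $x$ of $S$ such that $\dim(\mc{O}_{S,x})\geqslant 3$.
\end{theorem*}

The condition at the non-closed points can be made geometric.

\begin{corollary*}[Theorem \ref{explicit} and Corollary \ref{cases}]
The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$ if and only if $\dim(S)\leqslant 4$, the closed points of codimension at least $3$ have $\ell$-inertial residue fields, and the quotient of any $4$-dimensional local ring of $S$ by a prime ideal of height $3$ is henselian. In particular, the condition reads as follows.
\begin{enumerate}
\item For $S$ of finite type over a field $k$: either $\dim(S)\leqslant 2$, or $\dim(S)=3$ and $k$ is $\ell$-inertial.
\item For $S$ of finite type over $\Z[1/\ell]$: $\dim(S)\leqslant 2$.
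\item For $S$ local henselian with residue field $k$: either $\dim(S)\leqslant 2$, or $\dim(S)\leqslant 4$ and $k$ is $\ell$-inertial.
\end{enumerate}
\end{corollary*}

Thus Artin perverse sheaves exist over every threefold over $\mb{C}(\!(t)\!)$ and over $\mb{C}[\![t_1,\ldots,t_4]\!]$, but over no variety of dimension $4$ and over no excellent scheme of dimension $5$ or more.

The proof has a geometric part and a Galois-theoretic part. The geometric part studies the stalks at a point $x$ of the perverse truncations of Artin complexes. In codimension at most $2$, only an underived direct image intervenes; this gives a short proof of Ruimy's theorem for surfaces which does not use Lipman's resolution. In codimension at least $3$, we show that the $\Hl^1$ of \emph{every} curve over $k(x)$ occurs in such a stalk. As in Ruimy's counter-example, it appears in the cohomology of the link of a normal threefold singularity. We construct such a singularity over an arbitrary excellent local domain of dimension $3$, using a binary quadratic form whose coefficients are a system of parameters.

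One is thus led to two conditions on $k(x)$: a sufficient one involving the cohomology of all varieties, and a necessary one involving only curves. The Galois-theoretic part shows that they agree and identifies the fields which satisfy them.

\begin{theorem*}[Theorem \ref{fields}]
Let $k$ be a field of characteristic different from $\ell$. If $k$ is $\ell$-inertial, then for every $k$-variety, an open subgroup of $G_k$ acts unipotently on its $\Q_\ell$-cohomology with compact supports. Conversely, if this holds for the $\Hl^1$ of all smooth projective $k$-curves, then $k$ is $\ell$-inertial.
\end{theorem*}

The first assertion is a known form of Grothendieck's local monodromy theorem (compare \cite{LZ19}). For the converse, we combine three ideas from the literature. We interpolate the Galois action on cyclic covers of the line by a matrix of power series, in the manner of Ihara and Anderson \cite{Iha86,AI88}. We apply to this matrix a rigidity lemma of the type due to Hida \cite{Hid11} (see also \cite{Ser18,Ber18}). Its first order term then yields a relation between the Kummer classes of $\lambda$ and $1-\lambda$, from which the method of rigid elements of Ware and Arason--Elman--Jacob \cite{War81,AEJ87} produces a valuation. We include proofs of the versions that we need.

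\section{Preliminaries}

We fix a prime number $\ell$. Apart from spectra of valuation rings, schemes are \textbf{noetherian} $\Z[1/\ell]$-schemes of \textbf{finite dimension}. Apart from residue fields of valuations, fields have characteristic different from $\ell$. Quasi-finite morphisms are separated and of finite type. The codimension of a point $x$ of $S$ is $\codim(x)=\dim(\mc{O}_{S,x})$. Curves over a field are not assumed to be geometrically connected.

We write $k^s$ for a separable closure of a field $k$ and $G_k=\Gal(k^s/k)$. Valuations have arbitrary rank and may be trivial; a \emph{discrete} valuation has value group $\Z$.

We use the $\ell$-adic formalism of \cite{BS15} and Gabber's finiteness theorem \cite{ILO14}. Functors between categories of complexes are derived. If $M$ is a complex over $S$ and $x\in S$, we write $i_x\colon\Spec(k(x))\to S$ for the canonical map and $M_{\bar x}$ for the geometric stalk, on whose cohomology $G_{k(x)}$ acts.

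\subsection{Representations of Artin origin}

By a representation of a profinite group $G$, we mean a continuous action on a $\Z_\ell$-module or a $\Q_\ell$-vector space of finite type. It is \emph{of Artin origin} if it is an iterated extension of representations with finite image. Such representations form a Serre subcategory \cite[\S 1.4]{Rui24}. An action is \emph{unipotent} if it is trivial on the graded pieces of some finite stable filtration.

Call a closed subgroup $H$ of $G$ \emph{$\ell$-large} if the supernatural number $[G:H]$ is not divisible by $\ell^\infty$. Open subgroups and $\ell$-Sylow subgroups are $\ell$-large, and an $\ell$-large subgroup of an $\ell$-large subgroup is $\ell$-large.

\begin{lemma}\label{large}
Let $V$ be a representation of a profinite group $G$.
\begin{enumerate}
\item It is of Artin origin if and only if an open subgroup of $G$ acts unipotently on $V[1/\ell]$.
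\item If its restriction to an $\ell$-large subgroup $H$ is of Artin origin, then so is $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (1) is clearly necessary. Conversely, let $G'$ be an open normal subgroup which acts unipotently. Filter $V[1/\ell]$ by $V_0=0$ and $V_{n+1}/V_n=(V[1/\ell]/V_n)^{G'}$, and take inverse images in $V$. This exhibits $V$ as an iterated extension of its finite torsion submodule and of representations of $G/G'$.

For (2), let $\rho$ denote the action. The group $\rho(G)$ has an open pro-$\ell$ subgroup. The index $[\rho(G):\rho(H)]$ divides both the order of $\rho(G)$ and $[G:H]$, so it is finite. We conclude by (1).
\end{proof}

\subsection{Artin \texorpdfstring{$\ell$}{l}-adic complexes}

We will use the following results of \cite[\S\S 2.2--2.4]{Rui24}.

\begin{proposition}[Ruimy]\label{recall}
Artin complexes are stable under $f^*$ for every morphism $f$ and under $f_!$ for every quasi-finite morphism $f$. A constructible complex is Artin if and only if there is a stratification such that, on each connected component of each stratum, its ordinary cohomology sheaves are lisse and come from representations of Artin origin of the fundamental group.
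\end{proposition}

\begin{corollary}\label{pointwise}
A constructible complex $M$ over an excellent scheme $S$ is Artin if and only if the representation $\Hl^n(M_{\bar x})$ of $G_{k(x)}$ is of Artin origin for all $x\in S$ and all $n$.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{recall}. Conversely, stratify $S$ by normal connected schemes on which the cohomology sheaves of $M$ are lisse. The absolute Galois group of the function field of a stratum surjects onto its fundamental group \cite[V.8.2]{SGA1}, so that Proposition \ref{recall} applies.
\end{proof}

Direct images of Artin complexes need not be Artin, but their stalks come from geometry.

\begin{proposition}[Gabber, Cisinski--D\'eglise]\label{geometric}
Let $j\colon U\to S$ be an open immersion into an excellent scheme, let $x\in S$ and let $M$ be an Artin complex over $U$. Then $i_x^*j_*M$ lies in the thick subcategory of $\mc{D}^b_c(k(x),\Z_\ell)$ generated by the $p_!\Z_{\ell,X}(m)$, for $p\colon X\to\Spec(k(x))$ separated of finite type and $m\in\Z$.
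\end{proposition}

\begin{proof}
We may assume that $M=f_*\Z_\ell$ with $f$ finite. The \'etale motive $i_x^*(jf)_*\Z$ is constructible by \cite[6.2.13]{CD16}, hence lies in the thick subcategory generated by the motives $p_!\Z(m)$. The $\ell$-adic realization commutes with the six functors \cite[\S 7.2]{CD16}, and the result follows. See also \cite[\S 4.1]{Rui24}.
\end{proof}

\subsection{Perverse sheaves}\label{perverse}

Let $S$ be an excellent scheme with a dimension function $\delta$, that is, a function $S\to\Z$ which drops by $1$ along immediate specializations. The perverse t-structure on $\mc{D}^b_c(S,\Z_\ell)$ is defined as follows (see \cite{BBD82,Gab04} and \cite[\S 1.7]{Rui24}): a complex $M$ lies in $\pD^{\leqslant n}$ (resp. $\pD^{\geqslant n}$) if, for all $x\in S$, the complex $i_x^*M$ (resp. $i_x^!M$) is in degrees at most (resp. at least) $n-\delta(x)$. Here $i_x^!M$ computes the cohomology of the strict localization at $x$ with support in its closed point.

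Pullback along an open immersion or along a localization $\Spec(\mc{O}_{S,x})\to S$ is t-exact. So is $f_*$ for $f$ finite, the source being given the dimension function $\delta\circ f$. For an open immersion $j$, the functor $j_*$ is left t-exact. If $\delta\leqslant d$, then complexes in ordinary degrees at most $-d$ lie in $\pD^{\leqslant 0}$; by orthogonality, the objects of $\pD^{\geqslant 1}$ are in ordinary degrees at least $1-d$.

The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$ if and only if the latter is stable under ${}^{\mathrm p}\tau_{\geqslant 1}$ \cite[1.3.19]{BBD82}. This property does not depend on $\delta$, which is unique up to a locally constant function.

\section{A converse to the local monodromy theorem}

\subsection{Inertial fields}

Let $k$ be a field and let $v$ be a valuation of $k^s$. The \emph{inertia group} $I_v\subseteq G_k$ consists of the automorphisms which preserve the ring of $v$ and act trivially on its residue field. The fixed field of $I_v$ has the same value group as $k$, and its valuation ring is strictly henselian \cite[\S 5.2]{EP05}.

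\begin{definition}
The field $k$ is \emph{$\ell$-inertial} if $I_v$ is $\ell$-large in $G_k$ for some valuation $v$ of $k^s$ whose residue characteristic is not $\ell$.
\end{definition}

\begin{remark}\label{finite extension}
If $k'/k$ is a finite extension, then $k'$ is $\ell$-inertial if and only if $k$ is. Indeed, valuations extend uniquely along purely inseparable extensions, the group $G_{k'}$ is open in $G_k$, and the inertia group of $v$ over $k'$ is $I_v\cap G_{k'}$.
\end{remark}

For a field $K$, write $K^{\times\ell^\infty}=\bigcap_n (K^\times)^{\ell^n}$. The goal of this section is the following result, which is proved in \S\ref{proof fields}.

\begin{theorem}\label{fields}
For a field $k$, the following conditions are equivalent.
\begin{enumerate}
\item The field $k$ is $\ell$-inertial.
\item For every separated $k$-scheme of finite type $X$ and all integers $n,m$, the representation $\Hl^n_c(X_{k^s},\Z_\ell(m))$ of $G_k$ is of Artin origin.
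\item For every smooth projective $k$-curve $C$, the representation $\Hl^1(C_{k^s},\Q_\ell)$ of $G_k$ is of Artin origin.
\item The extension $k(\mu_{\ell^\infty})/k$ is finite and, for every field $K$ with $k(\mu_{\ell^\infty})\subseteq K\subseteq k^s$ and every $\lambda\in K\setminus\{0,1\}$, one of $\lambda$, $1-\lambda$ and $1-\lambda^{-1}$ belongs to $K^{\times\ell^\infty}$.
\end{enumerate}
\end{theorem}

We begin with the local monodromy theorem for arbitrary valuations. The argument is standard; see \cite{LZ19} for closely related statements.

\begin{proposition}\label{monodromy}
Let $\mc{O}$ be a strictly henselian valuation ring in which $\ell$ is invertible and let $K$ be its fraction field. Let $B$ be of finite type over $\Z[1/\ell]$, let $\mc{L}$ be a constructible $\Z_\ell$-sheaf on $B$ and let $b\in B(K)$. Then the representation $b^*\mc{L}$ of $G_K$ is of Artin origin.
\end{proposition}

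\begin{proof}
We may assume that $B$ is integral and that $b$ is dominant. By Lemma \ref{large}, we may replace $K$ with a finite extension. We may therefore replace $B$ with any integral $B$-scheme of finite type which is dominant and generically finite. In this way, we arrange that $\mc{L}$ is lisse with a pro-$\ell$ monodromy group. By de Jong's theorems on alterations \cite[4.1, 8.2]{dJ96}, we also arrange that $B$ is the complement of a normal crossing divisor $D$ in a regular proper $\Z[1/\ell]$-scheme $\overline{B}$.

The point $b$ extends to a map $\Spec(\mc{O})\to\overline{B}$, which factors through a strict localization $W$ of $\overline{B}$. Thus $G_K$ acts through the maximal pro-$\ell$ quotient of $\pi_1(W\times_{\overline B}B)$. By Abhyankar's lemma \cite[XIII.5.3]{SGA1}, this quotient is isomorphic to $\Z_\ell^r$, with a basis made of inertia elements at the generic points of the branches of $D$. The generic points of $D$ have finitely generated residue fields, so Grothendieck's theorem \cite[Appendix]{ST68} shows that a power of each basis element acts unipotently on the stalk of $\mc{L}[1/\ell]$. As these elements commute, an open subgroup of $\Z_\ell^r$ acts unipotently.
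\end{proof}

\subsection{Cyclic covers of the line}

Let $K$ be a field containing $\mu_{\ell^\infty}$. Fix a compatible system $(\varepsilon_n)$ of primitive $\ell^n$-th roots of unity in $K$. For $\sigma\in G_K$ and $c\in K^\times$, define $\kappa_\sigma(c)\in\Z_\ell$ by
\[\sigma(c^{1/\ell^n})=\varepsilon_n^{\kappa_\sigma(c)}c^{1/\ell^n}\quad\text{for all }n.\]
This is a homomorphism in each of the variables $\sigma$ and $c$. In particular, $\kappa_\sigma(-1)=0$. An element $c$ lies in $K^{\times\ell^\infty}$ if and only if $\kappa_\sigma(c)=0$ for all $\sigma$.

\begin{proposition}\label{three lines}
Let $\sigma\in G_K$ and $\lambda\in K\setminus\{0,1\}$. Assume that the eigenvalues of $\sigma$ on $\Hl^1(X_{K^s},\Q_\ell)$ are roots of unity whenever $X$ is an \'etale cover of $\mb{A}^1_K\setminus\{0,1,\lambda\}$ of the form
\begin{equation}\label{cover}
y^{\ell^n}=z^{m_1}(z-1)^{m_2}(z-\lambda)^{m_3},
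\end{equation}
with integers $m_i$ not all divisible by $\ell$. Then $a=\kappa_\sigma(\lambda)$ and $b=\kappa_\sigma(1-\lambda)$ satisfy $ab(a-b)=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We describe the action of $\sigma$ on the pro-$\ell$ fundamental group.

Put $(p_1,p_2,p_3)=(0,1,\lambda)$. Let $\Omega$ be the maximal pro-$\ell$ extension of $K^s(z)$ which is unramified outside $p_1,p_2,p_3,\infty$. It is Galois over $K(z)$, and $F=\Gal(\Omega/K^s(z))$ is a free pro-$\ell$ group of rank $3$ \cite[XIII.2.12]{SGA1}. Choose compatible $\ell^n$-th roots $r_{j,n}\in\Omega$ of $z-p_j$, and define homomorphisms $e_j\colon F\to\Z_\ell$ by $g(r_{j,n})=\varepsilon_n^{e_j(g)}r_{j,n}$.

Choose a place $\mathfrak{P}_i$ of $\Omega$ above $p_i$. Its residue field is $K^s$. Its inertia group in $F$ is mapped isomorphically onto $\Z_\ell$ by $e_i$, and is killed by $e_j$ for $j\neq i$. Let $g_i$ be the generator of this inertia group such that $e_i(g_i)=1$. The $g_i$ are independent in the Frattini quotient of $F$, hence they form a basis of $F$.

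Since $(e_1,e_2,e_3)\colon F\to\Z_\ell^3$ is onto, $\sigma$ has a lift $\tilde\sigma\in\Gal(\Omega/K(z))$ which fixes all the $r_{j,n}$. Let $\theta$ be the automorphism $g\mapsto\tilde\sigma g\tilde\sigma^{-1}$ of $F$. We have $e_j\circ\theta=e_j$. Choose $w_i\in F$ such that $w_i\mathfrak{P}_i=\tilde\sigma\mathfrak{P}_i$. Conjugation by $\tau_i=w_i^{-1}\tilde\sigma$ preserves both the inertia group of $\mathfrak{P}_i$ and the map $e_i$, so it fixes $g_i$. Moreover, $\tau_i$ acts as $\sigma$ on the residue field of $\mathfrak{P}_i$, and multiplies $r_{j,n}$ by $\varepsilon_n^{-e_j(w_i)}$. For $j\neq i$, the residue of $r_{j,n}$ at $\mathfrak{P}_i$ is an $\ell^n$-th root of $p_i-p_j$. We obtain
\begin{equation}\label{braid}
\theta(g_i)=w_ig_iw_i^{-1},\qquad e_j(w_i)=-\kappa_\sigma(p_i-p_j)\quad\text{for }j\neq i.
\end{equation}

\textbf{Step 2:} We attach to $\theta$ a matrix of power series.

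Let $\Lambda=\Z_\ell[\![T]\!]$ and let $m=(m_1,m_2,m_3)\in\Z_\ell^3\setminus\ell\Z_\ell^3$. Define $\phi\colon F\to\Lambda^\times$ by
\[\phi(g)=(1+T)^{\sum_j m_je_j(g)}.\]
For a quotient ring $R$ of $\Lambda$, let $Z(R)$ be the $R$-module of continuous maps $d\colon F\to R$ such that $d(gh)=d(g)+\phi(g)d(h)$. These correspond to the lifts of $\phi$ to the pro-$\ell$ group $R\rtimes(1+T)^{\Z_\ell}$. As $F$ is free, the coordinates $d_i=d(g_i)$ identify $Z(R)$ with $R^3$. Since $\phi\circ\theta=\phi$, the map $d\mapsto d\circ\theta$ is an endomorphism of $Z(R)$. Let $A(T)\in\mathrm{M}_3(\Lambda)$ be its matrix for $R=\Lambda$; its matrix for any $R$ is the image of $A(T)$.

Let $d\in Z(\Lambda)$. Modulo $T$, the map $d$ is a homomorphism, hence equals $\sum_jd_je_j$. Using \eqref{braid}, we get
\begin{align*}
d(\theta(g_i))&=\phi(w_i)d_i+(1-\phi(g_i))d(w_i)\\
&\equiv d_i-T\sum_{j\neq i}\kappa_\sigma(p_i-p_j)(m_jd_i-m_id_j)\pmod{T^2}.
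\end{align*}
In other words, $A(T)=1+TB(T)$ with $B(T)\in\mathrm{M}_3(\Lambda)$ and
\[-B(0)=\begin{pmatrix}am_3&0&-am_1\\0&bm_3&-bm_2\\-am_3&-bm_3&am_1+bm_2\end{pmatrix}.\]
The characteristic polynomial of this matrix is $Y(Y^2-sY+q)$, where
\[s=am_1+bm_2+(a+b)m_3,\qquad q=ab\,m_3(m_1+m_2+m_3).\]

\textbf{Step 3:} We show that the eigenvalues of $B(0)$ lie in $\Z_\ell$.

Let $\zeta\in\overline{\Q}_\ell$ be a root of unity of order $\ell^n$, and view $R=\Z_\ell[\zeta]$ as a quotient of $\Lambda$ through $T\mapsto\zeta-1$. Let $F_n$ be the kernel of $\phi\colon F\to R^\times$. Choose integers $m'_j\equiv m_j$ modulo $\ell^{n+1}$ and let $X$ be the cover \eqref{cover} with exponents $m'_j$. The fixed field of $F_n$ is $K^s(z,y)$ with $y=\prod_jr_{j,n}^{m'_j}$, so $F_n$ is the maximal pro-$\ell$ quotient of $\pi_1(X_{K^s})$. Consider the $\theta$-equivariant restriction map
\[Z(R)\to\Hom(F_n,R)=\Hl^1(X_{K^s},\Z_\ell)\otimes_{\Z_\ell}R.\]
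As $\tilde\sigma$ fixes $y$ and $z$, composition with $\theta$ acts on the target as $\sigma^{-1}$. It acts trivially on the kernel, whose elements factor through $F/F_n$. Hence the eigenvalues of $A(\zeta-1)$ are roots of unity, and Lemma \ref{rigidity} below gives the claim.

\textbf{Step 4:} Assume that $ab(a-b)\neq 0$. Since $a\neq b$, the linear forms $s$, $m_3$ and $m_1+m_2+m_3$ in $m$ are independent. There is thus a vector of $\Q_\ell^3$ at which they take the values $0$, $1$ and $-\ell/(ab)$. Multiply it by a scalar $u\in\Q_\ell^\times$ so as to get a vector $m\in\Z_\ell^3\setminus\ell\Z_\ell^3$. For this choice, the characteristic polynomial of $-B(0)$ is $Y(Y^2-\ell u^2)$, which is not split over $\Q_\ell$. This contradicts Step 3.
\end{proof}

The following lemma is a matrix variant of Hida's lemma on power series which take root of unity values \cite{Hid11}.

\begin{lemma}\label{rigidity}
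Let $A(T)=1+TB(T)$ with $B(T)\in\mathrm{M}_r(\Z_\ell[\![T]\!])$. Assume that the eigenvalues of $A(\zeta-1)$ are roots of unity for all $\zeta\in\mu_{\ell^\infty}(\overline{\Q}_\ell)$. Then the eigenvalues of $B(0)$ lie in $\Z_\ell$.
\end{lemma}

\begin{proof}
Let $P(Y,T)=\det(Y-A(T))$. Let $\zeta$ be of order $\ell^n>1$ and let $\xi$ be an eigenvalue of $A(\zeta-1)$. We have $|\xi-1|\leqslant|\zeta-1|<1$. As $\xi$ is a root of unity, its order divides $\ell^n$, and $\xi$ is a power of $\zeta$. Hence there are integers $s_{n,1},\ldots,s_{n,r}$ such that $P(Y,T)$ is congruent to $\prod_i(Y-(1+T)^{s_{n,i}})$ modulo the minimal polynomial of $\zeta-1$, and therefore modulo the ideal $(\ell,T^{\ell^{n-1}(\ell-1)})$. Along a subsequence, each $s_{n,i}$ converges to some $s_i\in\Z_\ell$, and we get
\[P(Y,T)\equiv\prod_{i=1}^r\bigl(Y-(1+T)^{s_i}\bigr)\pmod{\ell}.\]

For any $\zeta\in\mu_{\ell^\infty}$ and any eigenvalue $\xi$ of $A(\zeta-1)$, it follows that $\prod_i|\xi-\zeta^{s_i}|\leqslant|\ell|$. Thus $|\xi\zeta^{-s_i}-1|\leqslant|\ell|^{1/r}$ for some $i$. Only finitely many roots of unity are that close to $1$; let $N$ be a common multiple of their orders. Every eigenvalue of $A(\zeta-1)^N$ is then one of the $\zeta^{Ns_i}$, so that the matrix
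\[\prod_{i=1}^r\bigl(A(T)^N-(1+T)^{Ns_i}\bigr)^r\]
vanishes at all the points $\zeta-1$. By the Weierstrass preparation theorem, it is zero. Dividing by $T^{r^2}$ and setting $T=0$ gives $N^{r^2}\prod_i(B(0)-s_i)^r=0$.
\end{proof}

\subsection{Construction of a valuation}

The next lemma is a special case of the results of \cite{AEJ87}; compare also with \cite{BT02}.

\begin{lemma}\label{rigid}
Let $K$ be a field and let $H$ be a subgroup of $K^\times$ such that $K^\times/H$ is torsion free. Assume that $1+x\in H\cup xH$ for all $x\in K^\times\setminus H$. Then $K$ has a valuation ring $\mc{O}$ such that $\mc{O}^\times\subseteq H$.
\end{lemma}

\begin{proof}
Let $\chi\colon K^\times\to K^\times/H$ be the projection, the target being written additively. We have $\chi(-1)=0$, and the hypothesis reads
\begin{equation}\label{flag}
\chi(x)\neq\chi(y)\quad\Longrightarrow\quad x+y\neq0\ \text{ and }\ \chi(x+y)\in\{\chi(x),\chi(y)\}.
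\end{equation}
Let $P=\{x\in K^\times\setminus H\mid 1+x\in H\}$. If $x\in K^\times\setminus H$, then $x$ or $x^{-1}$ lies in $P$. It is therefore enough to find a valuation ring whose maximal ideal contains $P$.

\textbf{Step 1:} We show that $-P=P$ and that $1-xy\in H$ for all $x,y\in P$.

If $x\in P$ and $-x\notin P$, then $\chi(1-x^2)=\chi(1-x)=\chi(x)$. But \eqref{flag} gives $\chi(1-x^2)\in\{0,2\chi(x)\}$, which is absurd. Next, let $x,y\in P$. From $1-xy=(1+x)-x(1+y)$, we get $1-xy\neq 0$ and $\chi(1-xy)\in\{0,\chi(x)\}$. Likewise, $\chi(1-xy)\in\{0,\chi(y)\}$. If $1-xy\notin H$, then $\chi(1-xy)=\chi(x)=\chi(y)$, whereas \eqref{flag} gives $\chi(1-xy)\in\{0,2\chi(x)\}$. This is again absurd.

Let $Q=P\cup\{xy\mid x,y\in P\}$. We have shown that $-Q=Q$ and $1+Q\subseteq H$; in particular, $Q\setminus H=P$. As $K^\times/H$ has no $2$-torsion, among any three elements of $P$ there are two whose product is not in $H$, hence is in $P$. It follows that $Q$ is stable under multiplication.

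\textbf{Step 2:} We show that $(1+u)^{-1}Q\subseteq Q$ for all $u\in Q$.

It suffices to prove that $(1+u)^{-1}P\subseteq P$, that is, that $1+u+x\in H$ for all $x\in P$. Assume first that $u\in P$. The element $u'=-u/(1+u)$ lies in $P$, since $1+u'=(1+u)^{-1}$. So does $x'=-x/(1+x)$, and by Step 1,
\[1+u+x=(1+u)(1+x)(1-u'x')\in H.\]
For a general $u\in Q$, this first case shows that $u/(1+x)\in Q$, whence
\[1+u+x=(1+x)\bigl(1+u/(1+x)\bigr)\in H.\]

\textbf{Step 3:} For $u_1,\ldots,u_n\in Q$, we have
\[1+u_1+\cdots+u_n=(1+u_1)\Bigl(1+\sum_{i\geqslant2}\frac{u_i}{1+u_1}\Bigr).\]
By Step 2 and induction on $n$, this element lies in $H$, so it is not zero. The finite sums of elements of $Q$ form the ideal generated by $P$ in the subring of $K$ generated by $P$. This ideal does not contain $-1$. By Chevalley's extension theorem \cite[3.1.1]{EP05}, it is contained in the maximal ideal of a valuation ring of $K$.
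\end{proof}

\begin{lemma}\label{coarsening}
Let $\mc{O}$ be a valuation ring of a field $K$, all of whose units are $\ell$-th powers. Then all the units of the valuation ring $\mc{O}[1/\ell]$ are $\ell$-th powers.
\end{lemma}

\begin{proof}
Let $w$ be the valuation of $\mc{O}$. We may assume that $w(\ell)>0$. Let $x\in K$ be such that $0<w(x)\leqslant w(\ell)$, and write $1+x=(1+y)^\ell$. As the residue characteristic is $\ell$, we have $w(y)>0$. Thus $w(x-y^\ell)\geqslant w(\ell y)>w(x)$. It follows that $x/y^\ell$ is a unit of $\mc{O}$, so $x$ is an $\ell$-th power. This applies in particular to $x=\ell$. Finally, every unit of $\mc{O}[1/\ell]$ is the product of such an $x$ and of an integral power of $\ell$.
\end{proof}

\subsection{Proof of the characterization}\label{proof fields}

\begin{proof}[Proof of Theorem \ref{fields}]
Assume (1), and let $v$ be as in the definition. By spreading out $X$, the representation in (2) is the pullback of a constructible sheaf on a $\Z[1/\ell]$-scheme of finite type. Its restriction to $I_v$ is of Artin origin by Proposition \ref{monodromy}, and (2) follows from Lemma \ref{large}. It is clear that (2) implies (3).

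Assume (3). The determinant of the $\Hl^1$ of an elliptic curve is $\Q_\ell(-1)$, so $k(\mu_{\ell^\infty})/k$ is finite. Let $K$ and $\lambda$ be as in (4), and let $X$ be a cover of the form \eqref{cover}. As it is tame, $X$ has a smooth compactification $\overline{X}$, which descends to a curve over the finite separable extension $k(\lambda)$ of $k$. Applying (3) to the latter, seen as a $k$-curve, we find that $\Hl^1(\overline{X}_{K^s},\Q_\ell)$ is of Artin origin. The quotient of $\Hl^1(X_{K^s},\Q_\ell)$ by this subspace embeds in a sum of copies of $\Q_\ell(-1)$ indexed by the points at infinity, on which $G_K$ acts through a finite quotient. Thus Proposition \ref{three lines} applies to every $\sigma\in G_K$.

The image of the homomorphism $\sigma\mapsto(\kappa_\sigma(\lambda),\kappa_\sigma(1-\lambda))$ is therefore contained in the union of the three lines $a=0$, $b=0$ and $a=b$ of $\Z_\ell^2$. A subgroup containing two independent vectors has non-zero points on infinitely many lines, so this image is contained in one of the three lines. Accordingly, $\lambda$, $1-\lambda$ or $1-\lambda^{-1}=-(1-\lambda)/\lambda$ belongs to $K^{\times\ell^\infty}$. This proves (4).

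Finally, assume (4). Let $K$ be the fixed field of an $\ell$-Sylow subgroup of $G_{k(\mu_{\ell^\infty})}$, so that $G_K$ is pro-$\ell$ and is $\ell$-large in $G_k$. Let $H=K^{\times\ell^\infty}$. The group $K^\times/H$ embeds in $\Hom(G_K,\Z_\ell)$, hence is torsion free. If $x\in K^\times\setminus H$, condition (4) with $\lambda=-x$ shows that $1+x\in H\cup xH$. Lemmas \ref{rigid} and \ref{coarsening} then provide a valuation of $K$, of residue characteristic different from $\ell$, whose units are $\ell$-th powers. Extend it to a valuation $v$ of $k^s$.

We claim that $G_K\subseteq I_v$, which implies (1). If not, the proper closed subgroup $I_v\cap G_K$ of the pro-$\ell$ group $G_K$ lies in an open normal subgroup of index $\ell$. By Kummer theory, the inertia field of $v$ over $K$ then contains $c^{1/\ell}$ for some $c\in K^\times$ which is not an $\ell$-th power in $K$. The inertia field has the same value group as $K$, so $c$ is the product of a unit and of an $\ell$-th power in $K$. This is a contradiction.
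\end{proof}

\begin{corollary}\label{discrete}
Let $k$ be a field.
\begin{enumerate}
\item If $k$ is $\ell$-inertial, then it has at most one discrete valuation, and such a valuation is henselian.
\item If $k$ has a henselian discrete valuation whose residue field has characteristic different from $\ell$ and is $\ell$-inertial, then $k$ is $\ell$-inertial.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $k$ is $\ell$-inertial. The finite extensions $K$ of $k(\mu_{\ell^\infty})$ in $k^s$ are finite over $k$, and their union is $k^s$. To prove (1), it thus suffices to show that such a field $K$ cannot have two distinct discrete valuations $w_1$ and $w_2$. If it did, weak approximation would give $\lambda\in K$ with $w_1(\lambda)=1$ and $w_2(1-\lambda)=1$. Then $w_1(1-\lambda^{-1})=-1$, and none of $\lambda$, $1-\lambda$, $1-\lambda^{-1}$ would be an $\ell$-th power, contradicting Theorem \ref{fields}(4).

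For (2), let $w$ be the valuation and let $k_0$ be its residue field. The unique extension of $w$ to $k^s$ has as its residue field an algebraic closure $\overline{k}_0$ of $k_0$, and the map $G_k\to G_{k_0}$ is onto. Let $v$ be a valuation of $\overline{k}_0$, of residue characteristic different from $\ell$, such that $I_v$ is $\ell$-large in $G_{k_0}$. The inertia group of the composite of $w$ and $v$ is the inverse image of $I_v$, hence is $\ell$-large in $G_k$.
\end{proof}

\section{The perverse t-structure}

\textbf{In the rest of the paper, $S$ is excellent and endowed with a dimension function $\delta$.} Our main result is the following.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$.
\item For every quasi-finite morphism $h\colon X\to S$, the perverse cohomology sheaves of $h_!\Z_{\ell,X}$ are Artin.
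\item The residue field of every point of $S$ of codimension at least $3$ is $\ell$-inertial.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) because $h_!\Z_{\ell,X}$ is Artin. Assume (2) and let $x$ be a point of codimension at least $3$. By Proposition \ref{curves} below and Corollary \ref{pointwise}, the $\Hl^1$ of every smooth projective curve over $k(x)$ is of Artin origin. Theorem \ref{fields} shows that $k(x)$ is $\ell$-inertial. That (3) implies (1) is Proposition \ref{sufficient} below.
\end{proof}

\begin{remark}
The answer is the same with coefficients in $\Q_\ell$. Indeed, the functor $-\otimes\Q_\ell$ on constructible complexes is perverse t-exact and essentially surjective \cite[6.8.14]{BS15}, and $M$ is Artin if and only if $M\otimes\Q_\ell$ is \cite[\S 2.4]{Rui24}.
\end{remark}

\subsection{Construction of Artin perverse sheaves}

\begin{proposition}\label{sufficient}
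If all points of $S$ of codimension at least $3$ have $\ell$-inertial residue fields, then the perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim(S)$, starting with the empty scheme. Let $M$ be an Artin complex and let
\[M'\to M\to M''\]
be the exact triangle with $M'\in\pD^{\leqslant0}$ and $M''\in\pD^{\geqslant1}$. By Corollary \ref{pointwise}, we have to show that $\Hl^n(M''_{\bar x})$ is of Artin origin for all $x$ and $n$.

We may replace $S$ with $\Spec(\mc{O}_{S,x})$. Shifting $M$ and $\delta$, we may assume that $\delta(x)=0$, so that $\delta\leqslant d=\dim(S)$. Let $i=i_x$ and let $j\colon U\to S$ be the complementary open immersion. The scheme $U$ satisfies our hypothesis and has dimension less than $d$. By induction, $j^*M''={}^{\mathrm p}\tau_{\geqslant1}j^*M$ is Artin.

If $n\geqslant0$, then $\Hl^{n+1}(i^*M')=0$. Thus $\Hl^n(i^*M'')$ is a quotient of $\Hl^n(i^*M)$, and is of Artin origin.

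Assume that $n<0$. In the exact triangle
\[i^!M''\to i^*M''\to i^*j_*j^*M'',\]
the first term is in degrees at least $1$. It is therefore enough to prove that $\Hl^n(i^*j_*j^*M'')$ is of Artin origin. If $d\geqslant3$, the field $k(x)$ is $\ell$-inertial, and this follows from Proposition \ref{geometric} and Theorem \ref{fields}(2).

If $d\leqslant2$, the complex $j^*M''$ is in ordinary degrees at least $-1$ by \S\ref{perverse}. The group $\Hl^n(i^*j_*j^*M'')$ then vanishes for $n<-1$. For $n=-1$, it equals $\Hl^0(i^*j_*\mc{F})$, where $\mc{F}$ is the Artin sheaf $\Hl^{-1}(j^*M'')$. We conclude by Lemma \ref{sections} below.
\end{proof}

\begin{lemma}\label{sections}
Assume that $S$ is local with closed point $x$, and let $j\colon U\to S$ be the complement of $x$. If $\mc{F}$ is an Artin complex over $U$ concentrated in ordinary degree $0$, then $V=\Hl^0((j_*\mc{F})_{\bar x})$ is of Artin origin.
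\end{lemma}

\begin{proof}
Let $S^h$ and $S^{sh}$ be the henselization and the strict henselization of $S$, and let $U^h$ and $U^{sh}$ be the inverse images of $U$. The map $S^{sh}\to S^h$ is a pro-\'etale torsor under $G=G_{k(x)}$, and $V=\Gamma(U^{sh},\mc{F})$ with the resulting action of $G$. Partition the noetherian scheme $U^{sh}$ into finitely many connected locally closed subschemes on which $\mc{F}$ is lisse, and choose a geometric point $\bar y$ in each of them. The evaluation map $V\to\prod_{\bar y}\mc{F}_{\bar y}$ is injective.

Fix $\bar y$, and let $y$ be its image in $U^h$. The fiber of our torsor above $y$ is described by a homomorphism $\rho\colon G_{k(y)}\to G$, with respect to which the map $V\to\mc{F}_{\bar y}$ is equivariant. The points of this fiber correspond to the cosets of the image of $\rho$. The fiber is noetherian of dimension $0$, hence has finitely many points, so the image of $\rho$ is open. Since $\mc{F}_{\bar y}$ is a representation of Artin origin of $G_{k(y)}$, it follows that some open subgroup of $G$ preserves the kernel $V_{\bar y}$ of $V\to\mc{F}_{\bar y}$ and acts unipotently on $(V/V_{\bar y})[1/\ell]$.

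The intersection of these finitely many open subgroups acts unipotently on $V[1/\ell]$.
\end{proof}

\subsection{The cohomology of curves in codimension at least \texorpdfstring{$3$}{3}}

\begin{proposition}\label{curves}
Let $x\in S$ be a point of codimension at least $3$, let $k=k(x)$ and normalize $\delta$ by $\delta(x)=0$. Let $C$ be a connected smooth projective $k$-curve. Then there is a quasi-finite morphism $h\colon X\to S$ such that $\Hl^1(C_{k^s},\Q_\ell)$ is a subquotient of the representation
\[\Hl^0\bigl((\Hlp^2h_!\Z_{\ell,X})_{\bar x}\bigr)\otimes\Q_\ell.\]
\end{proposition}

\begin{proof}
A quasi-finite scheme over $\Spec(\mc{O}_{S,x})$ spreads out to a quasi-finite scheme over a neighborhood of $x$ \cite[8.8.2, 8.10.5]{EGA4}. Moreover, localization and direct image along a closed immersion are perverse t-exact. We may thus replace $S$ with an integral closed subscheme of dimension $3$ of $\Spec(\mc{O}_{S,x})$. Let $i=i_x$ and let $j\colon U\to S$ be the complementary open immersion.

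Let $f\colon Y\to S$ be given by Lemma \ref{quadratic} below, with closed fiber $E$. Let $X=f^{-1}(U)$, let $\gamma\colon X\to Y$ be the inclusion and let $f_U\colon X\to U$ be the induced finite morphism. We set $h=j\circ f_U$ and $L=(f_U)_*\Z_{\ell,X}$, so that $h_!\Z_{\ell,X}=j_!L$.

\textbf{Step 1:} We show that $\Hlp^2(j_!L)=i_*\Hl^1(i^*j_*L)$.

The dimension function of $X$ takes the value $3$ at the generic point and is everywhere at least $1$. Hence $3-\delta(y)=\codim(y)\leqslant2$ for all $y\in X$. If $y$ is not the generic point, the punctured strict localization of the normal scheme $X$ at $y$ is non-empty and connected, so $i_y^!\Z_{\ell,X}$ is in degrees at least $2$. Therefore $\Z_{\ell,X}$ lies in $\pD^{\geqslant3}$, and so do $L$ and $j_*L$. The claim follows from the exact triangle
\[j_!L\to j_*L\to i_*i^*j_*L.\]

\textbf{Step 2:} We show that $\Hl^1(E_{k^s},\Z_\ell)$ embeds in $\Hl^1(i^*j_*L)$.

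As $Y$ is normal and $X$ is dense in $Y$, the map $\Z_{\ell,Y}\to\gamma_*\Z_{\ell,X}$ is an isomorphism on $\Hl^0$. Its cone is thus in ordinary degrees at least $1$, and remains so after applying $i^*f_*$. Since $f_*\gamma_*\Z_{\ell,X}=j_*L$, the map $\Hl^1(i^*f_*\Z_{\ell,Y})\to\Hl^1(i^*j_*L)$ is injective. Its source is $\Hl^1(E_{k^s},\Z_\ell)$ by proper base change.

\textbf{Step 3:} We show that $\Hl^1(C_{k^s},\Q_\ell)$ is a subquotient of $\Hl^1(E_{k^s},\Q_\ell)$.

Let $\nu\colon\widetilde{E}\to E$ be the normalization of $E_{\mathrm{red}}$. The map $\Q_\ell\to\nu_*\Q_\ell$ is injective and its cokernel has finite support, so $\Hl^1(\widetilde{E}_{k^s},\Q_\ell)$ is a quotient of $\Hl^1(E_{k^s},\Q_\ell)$. By construction, a connected component $E'$ of $\widetilde{E}$ has a finite flat surjective $k$-morphism to $C$. The trace map shows that $\Hl^1(C_{k^s},\Q_\ell)$ is a direct factor of $\Hl^1(E'_{k^s},\Q_\ell)$.
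\end{proof}

\begin{lemma}\label{quadratic}
Assume that $S$ is integral, local and of dimension $3$, with closed point $x$ and residue field $k$. Let $C$ be a connected smooth projective $k$-curve. Then there is a proper surjective morphism $f\colon Y\to S$ such that
\begin{enumerate}
\item the scheme $Y$ is integral and normal,
\item the morphism $f$ is finite over $S\setminus\{x\}$,
\item the closed fiber has dimension $1$, and the residue field of one of its generic points contains $k(C)$ as a $k$-subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0,a_1,a_2$ be a system of parameters of $\mc{O}_{S,x}$ and let $Y_0\subseteq\mb{P}^1_S$ be defined by
\[a_0T_0^2+a_1T_0T_1+a_2T_1^2=0.\]
The closed fiber of $Y_0$ is $\mb{P}^1_k$. Its other fibers are finite, as the $a_i$ have no other common zero.

Let $Y_1$ be an irreducible component of $Y_0$ containing $\mb{P}^1_k$, with its reduced structure. Let $y$ be its generic point and let $z\in S$ be the image of $y$. By Krull's principal ideal theorem and the flatness of $\mb{P}^1_S\to S$,
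\[1\geqslant\dim(\mc{O}_{\mb{P}^1_S,y})=\dim(\mc{O}_{S,z})+\dim(\mc{O}_{\mb{P}^1_{k(z)},y}).\]
This shows first that $z\neq x$. Then $y$ is a closed point of $\mb{P}^1_{k(z)}$, so $z$ is the generic point of $S$. Thus $Y_1\to S$ is surjective.

Let $\eta\in Y_1$ be the generic point of $\mb{P}^1_k$. As $C$ is smooth, we can view $k(C)$ as a finite separable extension of $k(\eta)$. Lift the minimal polynomial of a primitive element to a monic polynomial $\Pi$ with coefficients in $\mc{O}_{Y_1,\eta}$. Let $Y$ be the normalization of $Y_1$ in a splitting field of $\Pi$ over the function field of $Y_1$. It is finite over $Y_1$ by excellence. If $\eta'\in Y$ lies above $\eta$, then $\Pi$ splits over the normal ring $\mc{O}_{Y,\eta'}$, hence over $k(\eta')$. Therefore $k(\eta')$ contains $k(C)$.
\end{proof}

\section{Explicit description of the schemes carrying Artin perverse sheaves}

\subsection{The bound on the dimension}

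\begin{theorem}\label{explicit}
The perverse t-structure induces a t-structure on $\mc{D}^A(S,\Z_\ell)$ if and only if the following three conditions hold.
\begin{enumerate}
\item We have $\dim(S)\leqslant4$.
\item The closed points of codimension at least $3$ have $\ell$-inertial residue fields.
\item For every point $x$ of codimension $4$ and every prime ideal $\mathfrak{p}$ of height $3$ of $\mc{O}_{S,x}$, the local ring $\mc{O}_{S,x}/\mathfrak{p}$ is henselian.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare these conditions with condition (3) of Theorem \ref{main}. Assume the latter; then (2) is clear. Let $\mathfrak{p}$ be a non-maximal prime ideal of height at least $3$ in a local ring $\mc{O}_{S,x}$. Let $R=\mc{O}_{S,x}/\mathfrak{p}$ and let $\widetilde{R}$ be its normalization, which is finite over $R$. The ring $\widetilde{R}$ is the intersection of its localizations at the primes of height $1$, and its fraction field is $\ell$-inertial. By Corollary \ref{discrete}(1), it is a henselian discrete valuation ring. In particular, $\dim(R)=1$ for all such $x$ and $\mathfrak p$, which proves (1).

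Some positive power $I$ of the maximal ideal of $\widetilde{R}$ is contained in $R$. Whether a pair is henselian depends only on its ideal, seen as a non-unital ring (this is Gabber's criterion \cite[09XI]{Stacks}). Thus $(R,I)$ is a henselian pair. As the radical of $I$ in $R$ is the maximal ideal, $R$ is henselian, which proves (3).

Conversely, assume (1), (2) and (3), and let $y$ be a non-closed point of codimension at least $3$. It has codimension $3$ and specializes to a closed point $x$ of codimension $4$. Let $\mathfrak{p}$ be the corresponding prime of $\mc{O}_{S,x}$. By (3), the normalization of $\mc{O}_{S,x}/\mathfrak{p}$ is a henselian discrete valuation ring, whose residue field is finite over $k(x)$. Remark \ref{finite extension} and Corollary \ref{discrete}(2) show that $k(y)$ is $\ell$-inertial.
\end{proof}

\begin{corollary}\label{cases}
In each of the following cases, the stated condition is necessary and sufficient for the perverse t-structure to induce a t-structure on $\mc{D}^A(S,\Z_\ell)$.
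\begin{enumerate}
\item For $S$ of finite type over a field $k$: either $\dim(S)\leqslant2$, or $\dim(S)=3$ and $k$ is $\ell$-inertial.
\item For $S$ of finite type over $\Z[1/\ell]$: $\dim(S)\leqslant2$.
\item For $S$ local henselian with residue field $k$: either $\dim(S)\leqslant2$, or $\dim(S)\leqslant4$ and $k$ is $\ell$-inertial.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), if $\dim(S)\geqslant4$, some point of codimension $3$ has as its residue field a function field of positive transcendence degree. Such a field has infinitely many discrete valuations, so it is not $\ell$-inertial. If $\dim(S)=3$, the points of codimension $3$ are closed, and we apply Remark \ref{finite extension}. In case (2), no residue field is $\ell$-inertial, since a finitely generated field contains only finitely many roots of unity. In case (3), all quotients of the ring of $S$ are henselian, and we apply Theorem \ref{explicit}.
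\end{proof}

\subsection{Examples}

\begin{example}
The category $\mathrm{Perv}^A(S,\Z_\ell)$ is defined for every excellent strictly henselian local scheme $S$ of dimension $4$. Examples are the spectra of $\mb{C}[\![t_1,\ldots,t_4]\!]$ and, for $p\neq\ell$, of $W(\overline{\mb{F}}_p)[\![t_1,t_2,t_3]\!]$. The bound of Theorem \ref{explicit} is thus sharp. On the other hand, the category is not defined for $\mb{A}^4_{\mb{C}}$, nor for its localization at the origin, although it is defined for the henselization at the origin.
\end{example}

\begin{example}
Let $k$ be the fraction field of a strictly henselian valuation ring in which $\ell$ is invertible, for instance $\mb{C}(\!(t_1)\!)\cdots(\!(t_n)\!)$ or the maximal unramified extension of $\Q_p$ with $p\neq\ell$. Then $G_k$ is an inertia group, so $\mathrm{Perv}^A(S,\Z_\ell)$ is defined for every threefold $S$ over $k$. It is defined for no threefold over $\mb{C}(t)$, by Corollary \ref{discrete}(1), and for no threefold over a number field or a $p$-adic field, by Theorem \ref{fields}(4).
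\end{example}

\begin{example}
The answer depends on $\ell$. The field $\overline{\mb{F}}_p$ has only the trivial valuation, whose inertia group is trivial. Hence, for $p\neq\ell$, an algebraic extension of $\mb{F}_p$ is $\ell$-inertial if and only if it contains the field $k=\bigcup_n\mb{F}_{p^{\ell^n}}$. Over $\mb{A}^3_k$, the perverse t-structure therefore induces a t-structure on Artin $\ell$-adic complexes, but not on Artin $\ell'$-adic complexes for any prime $\ell'\notin\{\ell,p\}$.
\end{example}

\begin{thebibliography}{BBD82}

\bibitem[AEJ87]{AEJ87} J.~K. Arason, R.~Elman and B.~Jacob, \emph{Rigid elements, valuations, and realization of Witt rings}, J. Algebra \textbf{110} (1987), 449--467.

\bibitem[AI88]{AI88} G.~Anderson and Y.~Ihara, \emph{Pro-$l$ branched coverings of $\mb{P}^1$ and higher circular $l$-units}, Ann. of Math. \textbf{128} (1988), 271--293.

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

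\bibitem[Ber18]{Ber18} L.~Berger, \emph{Rigidity and unlikely intersections for formal groups}, arXiv:1811.05824.

\bibitem[BS15]{BS15} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[BT02]{BT02} F.~Bogomolov and Y.~Tschinkel, \emph{Commuting elements in Galois groups of function fields}, in Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\bibitem[CD16]{CD16} D.-C. Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.

\bibitem[dJ96]{dJ96} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EGA4]{EGA4} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[EP05]{EP05} A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer Monographs in Mathematics, Springer, 2005.

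\bibitem[Gab04]{Gab04} O.~Gabber, \emph{Notes on some t-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

\bibitem[Hid11]{Hid11} H.~Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. \textbf{24} (2011), 51--80.

\bibitem[Iha86]{Iha86} Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986), 43--106.

\bibitem[ILO14]{ILO14} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[LZ19]{LZ19} Q.~Lu and W.~Zheng, \emph{Compatible systems and ramification}, Compos. Math. \textbf{155} (2019); arXiv:1801.03221.

\bibitem[Rui24]{Rui24} R.~Ruimy, \emph{Artin perverse sheaves}, J. Algebra \textbf{639} (2024). Section numbers refer to arXiv:2205.07796.

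\bibitem[Rui25]{Rui25} R.~Ruimy, \emph{Integral Artin motives II: Perverse motives and Artin Vanishing Theorem}, arXiv:2504.15732.

\bibitem[Ser18]{Ser18} V.~Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[ST68]{ST68} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[War81]{War81} R.~Ware, \emph{Valuation rings and rigid elements in fields}, Canad. J. Math. \textbf{33} (1981), 1338--1355.

\end{thebibliography}

\end{document}
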